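\documentclass{article}
\usepackage[margin=1.3in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\rank}{rank}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\norm}[1]{\lVert#1\rVert}

\newtheorem{thm}{Theorem}
\newtheorem{conj}{Conjecture}
\newtheorem{lem}{Lemma}

\title{Equilateral sets in $\ell_p$ spaces via Taylor's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Chen, Gui, Tang and Xiong proved that an equilateral set in $\ell_p^n$ has at most $2(p+1)n$ points when $n>1$ and $p\ge c(n\log n)^2$. We give a half-page proof that uses only Taylor's theorem and one system of linear equations. It yields fewer than $pn$ points, and it applies as soon as $p\ge 10\log_2 n$. We also give short proofs of their bounds for $s$-distance sets and for $\ell_p$ sums of Euclidean spaces.
\end{abstract}

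\section{Introduction}

\subsection{Background}

Sets with few distances are a standard testing ground for linear algebra in combinatorics. In Euclidean space, the squared distance from a fixed point is a polynomial of low degree. Counting dimensions then shows that a set in $\R^n$ with $s$ distances has at most $\binom{n+s}{s}$ points \cite{BBS,PP}.

For a general norm no such polynomial is available. Petty \cite{Petty} showed that at most $2^n$ points of an $n$-dimensional normed space can be pairwise equidistant, and the cube in $\ell_\infty^n$ attains this. The $\ell_p$ norms lie between these situations. The $p$-th power of the distance is usually not a polynomial, but it can be approximated by one. This note shows that for large $p$ the Taylor polynomial is already good enough.

\subsection{Definitions}

For a normed space $X$, let $e_s(X)$ be the largest size of a subset in which at most $s$ nonzero distances occur. A set with one distance is \emph{equilateral}, and $e(X)=e_1(X)$. We always scale a set so that its largest distance is $1$.

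The space $\ell_p^n$, for $1\le p<\infty$, is $\R^n$ with the norm $\norm{x}_p=(\sum_t|x_t|^p)^{1/p}$. We write $\E^a$ for Euclidean $a$-space and $\norm{\cdot}$ for its norm. The $\ell_p$ sum $\E^{a_1}\oplus_p\cdots\oplus_p\E^{a_n}$ consists of the tuples $x=(x_1,\ldots,x_n)$ with $x_t\in\E^{a_t}$, normed by $\norm{x}_p=(\sum_t\norm{x_t}^p)^{1/p}$, or by $\max_t\norm{x_t}$ when $p=\infty$. Logarithms without a base are natural.

\subsection{Previous Work and Our Results}

Much of the work on $\ell_p^n$ goes back to a question recorded by Guy \cite{Guy}.

\begin{conj}[Kusner]
If $1<p<\infty$, then $e(\ell_p^n)=n+1$.
\end{conj}

This holds for $2\le p\le4$ by work of Ge, Xu and Zhou \cite{GXZ}. It fails in high dimensions for $1<p<2$ (Swanepoel \cite{Sw1}) and for $p>4$ (Chalmers \cite{Ch} for $p=5$, Xiong \cite{Xi} in general).

For even $p$, Galvin observed that linear algebra gives an upper bound of about $pn$; see \cite[Section~1.2]{Sw2}. Smyth \cite{Sm} reached all $p>1$ by combining Jackson's approximation theorem with diagonal dominance, and Alon and Pudl\'ak \cite{AP} sharpened his bound.

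\begin{thm}[Alon and Pudl\'ak]\label{thm:AP}
There is an absolute constant $c$ such that $e(\ell_p^n)\le cp\,n^{(2p+2)/(2p-1)}$ for all $p\ge1$ and $n\ge1$.
\end{thm}

More recently, Ge, Xu and Zhou \cite{GXZ} proved $e(\ell_p^n)\le(2j+1)n+1$ for $p\in[4j+2,4j+4]$, where $j\ge0$ is an integer, and $e(\ell_p^n)\le C_p\,n\log(2n)$ for the other $p$.

Our main subject is the leading result of Chen, Gui, Tang and Xiong \cite[Theorem~2]{CGTX}. They state it with the constant $c$ of Theorem~\ref{thm:AP}. Since $e(\ell_1^1)=2$, that constant is at least $2$, so the following form contains their statement.

\begin{thm}[Chen, Gui, Tang and Xiong]\label{thm:main}
For $n>1$ and $p\ge2(n\log n)^2$, we have $e(\ell_p^n)\le2(p+1)n$.
\end{thm}

The proof in \cite{CGTX} first bounds the size of the set by Theorem~\ref{thm:AP}, and so rests on Jackson's theorem. It then compares the $\ell_p$ norm with a nearby even norm and applies a rank inequality, in two cases according to the parity of $\lfloor p\rfloor$.

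A second route is due to Chalmers and Ziegler \cite[Theorem~2]{CZ}, who prove the sharper conclusion $e(\ell_p^n)=n+1$ for $n\ge2$ and $p\ge\max\{6,2n(\log n)^2\}$. They replace $|u-v|^p$ by $u^p(1-v)^p+(1-u)^pv^p$ and show that the error is nonnegative. They estimate it separately on the diagonal and on two classes of coordinates off the diagonal, and then bound a quadratic form by sorting its terms by sign.

We deduce Theorem~\ref{thm:main} from the following statement, whose proof has a single error estimate and uses no earlier result on equilateral sets.

\begin{thm}\label{thm:taylor}
If $n>1$, $p>1$ and $2^p>2(pn)^2$, then $e(\ell_p^n)\le(\lceil p\rceil-2)n+1<pn$.
\end{thm}

The hypothesis holds whenever $p\ge10\log_2n$, since then $2n^2\le n^3\le2^{0.3p}$ and $p^2<2^{0.7p}$. Thus we do not recover the exact value found in \cite{CZ}, but we need $p$ to be only logarithmic in $n$.

The plan of approximating the distance and then using diagonal dominance is Smyth's. Testing distances against a vector that satisfies prescribed linear equations is also familiar, and is done in \cite{PP,GXZ,CZ}. What we add is the choice of approximation. After centering the set in a cube of side $1$, we expand $|u-v|^p$ in the variable $u$ alone. Because $|u|\le\frac12$, the remainder is exponentially small in $p$.

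Taylor's theorem also replaces Jackson's theorem in the other approximation arguments of \cite{CGTX}. The next statement contains both their $s$-distance bound for $\ell_p^n$ (the case $a=1$) and their equilateral bound for $\ell_p$ sums (the case $s=1$).

\begin{thm}\label{thm:few}
Let $1\le p<\infty$, let $X=\E^{a_1}\oplus_p\cdots\oplus_p\E^{a_n}$, and put $a=\max_t a_t$. If $s\ge1$ and $2p>sa$, then $e_s(X)\le c_{p,s,a}\,n^{2s(p+a)/(2p-sa)}$, where $c_{p,s,a}$ does not depend on $n$.
\end{thm}

The two remaining results of \cite{CGTX} need no approximation. They follow from the argument of Petrov and Pohoata \cite{PP}, which also lowers the second bound by $1$.

\begin{thm}\label{thm:infty}
For all $a,b\ge1$, we have $e(\E^a\oplus_\infty\E^b)\le(a+1)(b+1)+1$.
\end{thm}

\begin{thm}\label{thm:even}
For even $p$, we have $e(\E^a\oplus_p\E^b)\le\binom{a+p/2}{a}+\binom{b+p/2}{b}-1$.
\end{thm}

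Section~\ref{sec:prelim} contains two lemmas needed only for Theorem~\ref{thm:few}. Section~\ref{sec:large} can be read on its own and proves Theorems~\ref{thm:main} and~\ref{thm:taylor}. Sections~\ref{sec:few}, \ref{sec:infty} and~\ref{sec:even} prove the other three theorems in order.

\section{Preliminaries}\label{sec:prelim}

\subsection{A Rank Estimate}

We use a standard variant of the rank lemma of \cite{AP}. It does not require symmetry.

\begin{lem}\label{lem:rank}
If $A$ is a real $m\times m$ matrix and every entry of $I-A$ has absolute value at most $\varepsilon$, then $\rank A\ge m-m^2\varepsilon^2$.
\end{lem}

\begin{proof}
Let $v_1,\ldots,v_r$ be an orthonormal basis of $\ker A$. Bessel's inequality, applied to each row of $I-A$, gives $r=\sum_i\norm{(I-A)v_i}^2\le m^2\varepsilon^2$.
\end{proof}

\subsection{Piecewise Taylor Approximation}

Swanepoel \cite[Section~7]{Sw2} mentions splines as a natural way to approximate $|t|^p$ in this problem. For us, the pieces need not even fit together continuously.

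\begin{lem}\label{lem:pieces}
Let $p\ge1$ and let $a,d$ be positive integers. There is a space $V$ of functions on $[0,1]^a$, containing the constants and of dimension at most $Cd^a$, such that for every $y\in\E^a$ the function $x\mapsto\norm{x-y}^p$ is uniformly within $Cd^{-p}$ of a member of $V$. Here $C$ depends only on $p$ and $a$.
\end{lem}

\begin{proof}
Put $k=\lceil p\rceil$ and partition $[0,1]^a$ into $d^a$ cubes of side $1/d$. Let $V$ consist of the functions that are polynomials of degree less than $k$ on each cube. Then $\dim V\le k^ad^a$.

Fix $y$ and a cube. If the cube is within distance $1/d$ of $y$, then $\norm{x-y}^p\le(1+\sqrt a)^pd^{-p}$ on it, and we use the zero polynomial. Otherwise we use the Taylor polynomial of degree $k-1$ at the center of the cube. The partial derivatives of order $k$ of $\norm{z}^p$ are continuous away from $0$ and homogeneous of degree $p-k\le0$, so they are $O(d^{k-p})$ for $\norm{z}\ge1/d$. The remainder is therefore $O(d^{k-p}d^{-k})=O(d^{-p})$.
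\end{proof}

\section{Equilateral sets in $\ell_p^n$ when $p$ is large}\label{sec:large}

Let $p>1$ and let $k$ be the integer with $k<p\le k+1$. The only analysis we need is the following.

\begin{lem}\label{lem:taylor}
For each $v\in[-\frac12,\frac12]$ there is a polynomial $Q$ of degree less than $k$ such that
\[
\bigl|\,|u-v|^p-Q(u)\bigr|\le p\,2^{-k}\qquad\text{for all }u\in[-\tfrac12,\tfrac12].
\]
\end{lem}

\begin{proof}
Since $k<p$, the function $u\mapsto|u-v|^p$ is $C^k$. Let $Q$ be its Taylor polynomial of degree $k-1$ at $0$. The Lagrange remainder has absolute value $\binom pk|\xi-v|^{p-k}|u|^k$ for some $\xi\in[-\frac12,\frac12]$. Here $|\xi-v|\le1$, $|u|\le\frac12$, and $\binom pk=p\cdot\frac{p-1}{k}\cdots\frac{p-k+1}{2}\le p$.
\end{proof}

The idea is to give the points weights that cancel all of these polynomials, and then to look at the distances from the heaviest point.

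\begin{proof}[Proof of Theorem~\ref{thm:taylor}]
Suppose $S$ is an equilateral set with exactly $(k-1)n+2$ points, and note that $|S|\le kn<pn$. In each coordinate the points differ by at most $1$, so after a translation $S\subseteq[-\frac12,\frac12]^n$. The linear system
\begin{equation}\label{eq:moments}
\sum_{x\in S}\lambda_x=0,\qquad \sum_{x\in S}\lambda_xx_t^j=0\quad(1\le t\le n,\ 1\le j<k)
\end{equation}
has more unknowns than equations, so it has a nonzero solution. Scale it so that $|\lambda_x|\le1$ for all $x$ and $\lambda_y=1$ for some $y\in S$. Let $Q_t$ be the polynomial of Lemma~\ref{lem:taylor} for $v=y_t$. By \eqref{eq:moments},
\[
\sum_{x\in S}\lambda_x\norm{x-y}_p^p=\sum_{x\ne y}\lambda_x=-1
\qquad\text{and}\qquad
\sum_{x\in S}\lambda_xQ_t(x_t)=0\quad\text{for each }t.
\]
Hence
\[
1=\Bigl|\sum_{x\in S}\sum_{t=1}^n\lambda_x\bigl(|x_t-y_t|^p-Q_t(x_t)\bigr)\Bigr|
\le|S|\,n\,p\,2^{-k}\le\frac{2(pn)^2}{2^p}<1,
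\]
a contradiction. So $e(\ell_p^n)\le(k-1)n+1$, and $k=\lceil p\rceil-1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $n\ge3$, then $p\ge2n^2\ge18$. Thus $2(pn)^2\le p^3<2^p$, and Theorem~\ref{thm:taylor} applies. If $n=2$, then $p>3$, and the set lies in a unit square whose four quarters have diameter $2^{1/p-1}<1$. It therefore has at most four points.
\end{proof}

\section{Sets with $s$ distances in $\ell_p$ spaces and $\ell_p$ sums}\label{sec:few}

We keep the outline of \cite{CGTX}: a large gap between consecutive distances splits the set into clusters, and otherwise a rank argument applies. Lemma~\ref{lem:pieces} supplies the approximation, and the mean value theorem controls the error.

\begin{proof}[Proof of Theorem~\ref{thm:few}]
Put $\gamma(s)=2s(p+a)/(2p-sa)$. Implied constants depend only on $p,s,a$. We use induction on $s$. Since $\gamma$ is increasing, it suffices to consider a set $S$ with exactly $s$ distances $1=r_1>\cdots>r_s$. Such a set is bounded and separated, hence finite. Let $m=|S|$.

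\medskip\noindent\textbf{Case 1.} For some $i<s$ we have $r_i>2r_{i+1}$.

By the triangle inequality, $\norm{x-y}_p\le r_{i+1}$ is an equivalence relation on $S$. Each class has at most $s-i$ distances, and a set of representatives has at most $i$. So
\[
m\le e_i(X)\,e_{s-i}(X)=O\bigl(n^{\gamma(i)+\gamma(s-i)}\bigr).
\]
Because $\gamma(s)/s$ is increasing, $\gamma(i)+\gamma(s-i)\le\gamma(s)$.

\medskip\noindent\textbf{Case 2.} There is no such $i$, so $r_s\ge2^{1-s}$. This includes the base case $s=1$.

Let $F(z)=\prod_{i=1}^s(1-z/r_i^p)$. The matrix $\bigl(F(\norm{x-y}_p^p)\bigr)_{x,y\in S}$ is the identity, and $F'=O(1)$ on $[-1,2]$. Translate $S$ so that all coordinates lie in $[0,1]$, and apply Lemma~\ref{lem:pieces} to each of the $n$ summands. This gives a space $W$ of functions on $S$, containing the constants and of dimension $O(nd^a)$, and functions $g_y\in W$ with
\[
g_y(x)=\norm{x-y}_p^p+O(nd^{-p})\qquad(x,y\in S).
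\]
Take $d=\lceil(Kn\sqrt m)^{1/p}\rceil$, where $K=K(p,s,a)\ge1$ is large. Then $g_y(x)\in[-1,2]$, and by the mean value theorem each entry of $A=\bigl(F(g_y(x))\bigr)_{x,y\in S}$ is within $1/(2\sqrt m)$ of the corresponding entry of $I$. Lemma~\ref{lem:rank} gives $\rank A\ge3m/4$.

Each column of $A$ is a pointwise product of $s$ members of $W$, so $\rank A\le(\dim W)^s$. Therefore
\[
m=O\bigl((nd^a)^s\bigr)=O\bigl(n^{s(p+a)/p}\,m^{sa/(2p)}\bigr).
\]
Since $sa<2p$, this gives $m=O(n^{\gamma(s)})$.
\end{proof}

\section{Equilateral sets in $\ell_\infty$ sums}\label{sec:infty}

\begin{proof}[Proof of Theorem~\ref{thm:infty}]
For $u,v\in\E^a$, put $h_\pm(u)=\frac12-\norm{u}^2\pm1$. Then
\[
1-\norm{u-v}^2=2\langle u,v\rangle+\tfrac12h_+(u)h_+(v)-\tfrac12h_-(u)h_-(v).
\]
This is a sum of terms $\pm\phi(u)\phi(v)$, with $a+1$ plus signs and one minus sign. The same holds in $\E^b$ with $b$ in place of $a$. Multiplying, we get
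\[
(1-\norm{x_1-y_1}^2)(1-\norm{x_2-y_2}^2)=\sum_{i=1}^N\phi_i(x)\phi_i(y)-\sum_j\psi_j(x)\psi_j(y),
\]
where $N=(a+1)(b+1)+1$. On an equilateral set $S$, the left side is the identity matrix. If $|S|>N$, choose a nonzero $\lambda\in\R^S$ orthogonal to all the $\phi_i$. Then $\sum_x\lambda_x^2=-\sum_j\bigl(\sum_x\lambda_x\psi_j(x)\bigr)^2\le0$, which is impossible.
\end{proof}

\section{Equilateral sets in $\ell_p$ sums when $p$ is even}\label{sec:even}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
The polynomials of degree at most $p/2$ in $x_1$ alone or in $x_2$ alone span a space of dimension $\binom{a+p/2}{a}+\binom{b+p/2}{b}-1$. If an equilateral set $S$ has more points than this, some nonzero $\lambda\in\R^S$ is orthogonal to all of them. Every monomial of $\norm{x_t-y_t}^p$ has degree at most $p/2$ in $x_t$ or in $y_t$. Hence
\[
0=\sum_{x,y\in S}\lambda_x\lambda_y\norm{x-y}_p^p=\Bigl(\sum_x\lambda_x\Bigr)^2-\sum_x\lambda_x^2=-\sum_x\lambda_x^2,
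\]
a contradiction.
\end{proof}

\end{document}
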